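\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{rmk}[Thm]{Remark}
\newenvironment{Rmk}{\begin{rmk}\em}{\end{rmk}}
\newenvironment{Main}[1]{\par\medskip\noindent{\bf #1.}\ \itshape}{\par\medskip}
\newenvironment{Prf}[1][Proof]{\par\medskip\noindent{\bf #1.}\ }{\par\noindent{\bf QED}\par\medskip}

\newcommand{\OM}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\Cc}{\mathcal{C}_{00}}
\newcommand{\Cp}{\mathcal{C}_{00}^{+}}

\title{Vertices of Chains, Covering by Translates,\\
and Equidecomposability of Functions: Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Synopsis}

Levy's thesis \cite{Le} is built around one principle and its converse. The principle is that equidecomposable functions, or more generally the vertices of an invariant chain, have the same integral. For locally compact groups this is the Continuous Vertices Expectation (CVE) Theorem, from which the thesis derives its continuous Kac formulas. The converse is that, for a discrete group, semi-continuous functions can be matched piece by piece as soon as no invariant measure forbids it. We give short proofs of both halves, with the hypotheses and conclusions of \cite{Le}. Only textbook results are assumed.

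Section \ref{S:CT} proves the CVE Theorem. After the underlying measure space has been integrated out, it follows from a four-line computation with Tonelli's theorem. We need no partition of unity, error estimate, uniqueness of Haar measure, Palm measure or disintegration. The computation itself is classical (Remark \ref{Rmk:MTP}), and no new idea is claimed for it. Our point is that it is enough for the theorem in its full generality.

Section \ref{S:ED} proves the converse, which consists of two theorems. Both follow from a single lemma, obtained by applying the algebraic Hahn--Banach theorem to a covering number. The lemma is allowed to waste a constant factor. The waste is harmless because the decomposition is built by moving only a quarter of a test-function at each step. This replaces the two convex separation arguments of \cite{Le}, together with the inductive limit topology, the openness lemma and the strict domination conditions that they involve. To our knowledge it is the simplest proof of these theorems.

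\section*{Notations}

A group $G$ acts on the left on a set $\OM$, and on functions by $(xf)(\om)=f(x^{-1}\om)$. Locally compact spaces are Hausdorff. On such a space $\Cc$ denotes the real continuous functions with compact support. The cone of its nonnegative members, the {\bf test-functions}, is $\Cp$. We write $\mu(f)$ for $\int f\,d\mu$, and $f^+$ for $\max(f,0)$.

A {\bf Radon measure} is a Borel measure that is finite on compact sets, outer regular, and inner regular on open sets. We use Riesz's theorem in this form: a finite, additive, positively homogeneous functional $\Cp\to[0,\infty[$ is integration w.r.t.\ a unique Radon measure. Also, for a Radon measure $\mu$ and a lower semi-continuous $f\ge0$,
\begin{equation}\label{eq:lsc}
\mu(f)=\sup\{\mu(k):k\in\Cp,\ k\le f\}.
\end{equation}
(For both facts see \cite{FoR} Ch.\ 7.)

The abbreviations {\bf u.s.c.}, {\bf l.s.c.} and {\bf p.m.} stand for upper semi-continuous, lower semi-continuous and Radon probability measure.

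\section{The Continuous Case; Expectation of Vertices}\label{S:CT}

\subsection{Introduction}

In this section $G$ is a 2nd-countable locally compact group, with left Haar measure $\la$ and modular function $\Delta$. The convention is that $\la(u)=\Delta(a)\int u(xa)\,d\la(x)$. Then (\cite{FoH} \S2.4) for Borel $u\ge0$
\begin{equation}\label{eq:inv}
\int_G u(a^{-1})\,\Delta(a^{-1})\,d\la(a)=\int_G u(a)\,d\la(a).
\end{equation}

The group acts on a measure space $(\OM,\mathcal B,\mu)$ by measure-preserving transformations. We do not assume that $\mu$ is $\sigma$-finite or that the action is jointly measurable.

\begin{Rmk}\label{Rmk:MTP}
The CVE Theorem is a form of the mass-transport principle (\cite{Ha}, \cite{BLPS}, \cite{BS}), and is a relative of Neveu's exchange formula \cite{Ne}. The closest versions are those of Last and Thorisson (\cite{LT} Thm.\ 3.6 and Remark 3.8) for abelian groups, and of Gentner and Last \cite{GL} for general groups. They give finer information, but assume a $\sigma$-finite $\mu$ and a measurable action, and they go through Palm measures and the refined Campbell theorem. The proof in \cite{Le} \S2.3 cuts the chain into thin slices, identifies a Haar measure in each slice, and estimates the error made in shifting the slices. The exchange of two test-functions used below is the device familiar from Weil's construction of quotient measures (see \cite{Bo} Ch.\ VII \S2), and it also lies behind the exchange formula.
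\end{Rmk}

\subsection{Chains and Their Expectations}

An {\bf $m$-chain} $\phi$ assigns to each $\om\in\OM$ a measure $\phi(\om)$ on $G^{m+1}$, defined at least on the Borel sets. These measures need not be Radon or $\sigma$-finite. For $F$ on $G^{m+1}$ and $a\in G$ put
$$F^a(x_0,\dots,x_m)=F(x_0a,\dots,x_ma).$$
The chain is {\bf $\Delta$-right-invariant} if for all $a$, all $\om$ and all Borel $F\ge0$
\begin{equation}\label{eq:chain}
\int F\,d\phi(\om)=\Delta(a)\int F^a\,d\phi(a\om).
\end{equation}
It is {\bf measurable} if $\om\mapsto\int F\,d\phi(\om)$ is measurable for each test-function $F$. Every continuous $F\ge0$ is an increasing limit of a sequence of test-functions. So for a measurable chain and any continuous $F\ge0$ we may define
$$\bE[F]=\int_\OM\Big(\int F\,d\phi(\om)\Big)\,d\mu(\om)\in[0,\infty].$$

The $i$-th {\bf vertex} of $\phi$ is its projection on the coordinate $x_i$. This vertex {\bf has expectation} $c\la$, where $0\le c<\infty$, if $\bE[k(x_i)]=c\la(k)$ for every test-function $k$ on $G$.

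\subsection{The Continuous VE (CVE) Theorem}

\begin{Main}{The CVE Theorem (\cite{Le} \S2.3)}
Let $\phi$ be a measurable $\Delta$-right-invariant $m$-chain. If one vertex of $\phi$ has expectation $c\la$, then all its vertices have expectation $c\la$.
\end{Main}

\begin{Prf}
Let the given vertex be the $i$-th. Any test-function on $G^{m+1}$ is dominated by $k(x_i)$ for some test-function $k$ on $G$, so $\bE$ is finite on test-functions. By Riesz's theorem and monotone convergence, there is a Radon measure $M$ on $G^{m+1}$ with $\bE[F]=M(F)$ for all continuous $F\ge0$. Since $\mu$ is invariant, (\ref{eq:chain}) gives
\begin{equation}\label{eq:M}
M(F)=\Delta(a)\,M(F^a)\qquad a\in G.
\end{equation}

Let $0\le j\le m$, and let $f,k$ be test-functions on $G$ with $\la(k)=1$. Then
\begin{align*}
M\big(f(x_j)\big)
&=\int_G M\big(k(x_ia)\,f(x_j)\big)\,d\la(a)\\
&=\int_G M\big(k(x_i)\,f(x_ja^{-1})\big)\,\Delta(a^{-1})\,d\la(a)\\
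&=\int_G M\big(k(x_i)\,f(x_ja)\big)\,d\la(a)\\
&=\la(f)\,M\big(k(x_i)\big)=c\la(f).
\end{align*}
The first and fourth equalities are left invariance of $\la$ and Tonelli's theorem, which applies because $M$ and $\la$ are $\sigma$-finite. The second is (\ref{eq:M}) for $a^{-1}$, and the third is (\ref{eq:inv}).
\end{Prf}

\begin{Rmk}
For discrete $G$ this is the VE Theorem of \cite{Le} \S1.1. The Continuous Hypergraph Theorem (\cite{Le} \S2.6) is the case of a chain having a density w.r.t.\ a product of invariant measures. That specialization, and the Kac formulas drawn from it, use only the statement just proved.
\end{Rmk}

\section{Equidecomposability from Invariant Measures}\label{S:ED}

\subsection{Introduction}

From now on $G$ is a discrete group, possibly uncountable, acting by homeomorphisms on a locally compact space $\OM$. Neither amenability nor metrizability is assumed.

Two functions are {\bf finitely} (resp.\ {\bf countably}) {\bf equidecomposable via} a class of nonnegative functions if they can be written as $\sum_{x\in I}k_x$ and $\sum_{x\in I}xk_x$, where $I\subset G$ is finite (resp.\ countable) and the $k_x$ belong to the class.

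\begin{Rmk}
Results of this type descend from Tarski's theorem on paradoxical sets. Apart from \cite{Le}, the closest work concerns the comparison of positive elements of a $C^*$-algebra by traces, due to Cuntz and Pedersen \cite{CP} and to Robert \cite{Ro}. Robert's proof uses transitivity of the comparison relation, a theorem on states of ordered semigroups \cite{Rr}, regularization of traces, and a cancellation lemma. None of these is needed below. For equidecomposition of Borel functions see Chen \cite{Ch}.

Two ideas are kept from \cite{Le} \S3.4. One is to make a functional invariant by taking its supremum over equidecomposable functions. (This is the Riesz--Kantorovich formula for the least upper bound of its translates.) The other is to attend to the two given functions in turn. Our covering number is modelled on the one in the construction of Haar measure. Removing a fixed fraction at each step is the usual device in proofs of Tietze's theorem.
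\end{Rmk}

\subsection{Semi-Continuous Functions and the Splitting Property}\label{SS:split}

A function $g:\OM\to[0,\infty]$ is {\bf Baire l.s.c.\ (b.l.s.c.)} if $\{g>r\}$ is open and $\sigma$-compact for every real $r\ge0$.

Such a $g$ is the limit of an increasing sequence of test-functions with supports in $\{g>0\}$. To see this, write each $\{g>r\}$, for $r>0$ rational, as a countable union of compact sets $K$. For each $K$ take a test-function $\le r$, equal to $r$ on $K$ and supported in $\{g>r\}$. The successive maxima of these countably many functions increase to $g$.

Conversely, the sum of a series of test-functions is b.l.s.c. Indeed, if $s_n$ are the partial sums, the sum exceeds $r$ exactly on the union of the compact sets $\{s_n\ge r+1/n\}$, which is also the union of the open sets $\{s_n>r\}$.

For $u,v\in\Cp$ write $u\sim v$ if there are finitely many $x_i\in G$ and $k_i\in\Cp$ with
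$$u=\sum_i x_ik_i,\qquad v=\sum_i k_i.$$
This relation is reflexive and symmetric. It is compatible with sums and with multiplication by positive constants, and it persists when one side is translated. If $u\sim v$, then $\mu(u)=\mu(v)<\infty$ for every invariant Radon measure $\mu$. We shall also use the {\bf splitting property}: for $v',v''\in\Cp$,
\begin{equation}\label{eq:split}
u\sim v'+v''\quad\Longrightarrow\quad u=u'+u''\ \text{ with }\ u'\sim v',\ u''\sim v''.
\end{equation}
To prove it, cut each $k_i$ into $k_iv'/(v'+v'')$ and $k_iv''/(v'+v'')$, both taken to be $0$ where $v'+v''=0$. These parts are continuous, since they are dominated by $k_i$, which vanishes there.

\subsection{Two Theorems}

These are the two theorems of \cite{Le} \S3.3.

\begin{Thm}\label{Thm:USC}
Let $\OM$ be compact and let $f,g:\OM\to[0,\infty[$ be u.s.c. Assume that $\mu(g)\le\mu(f)$ for every invariant p.m.\ $\mu$. Then every continuous $F>f$ is finitely equidecomposable, via continuous functions, with a continuous function $F'>g$.

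Hence $g$ is finitely equidecomposable, via u.s.c.\ functions, with a function $<F$.
\end{Thm}

\begin{Thm}\label{Thm:LSC}
Let $\OM$ be locally compact and let $f,g:\OM\to[0,\infty]$ be b.l.s.c. Denote by $U_f$ and $U_g$ the unions of the orbits that meet $\{f>0\}$ and $\{g>0\}$, respectively.
\begin{itemize}
\item[(i)] Suppose $U_g=U_f$, and $\mu(g)=\mu(f)$ for every invariant Radon measure $\mu$ on $U_g$. Then $g$ and $f$ are countably equidecomposable via b.l.s.c.\ functions. If $f$ is finite and continuous, so are the pieces, and the decomposition of $f$ converges uniformly on compact sets.
\item[(ii)] Suppose $U_g\subset U_f$, and $\mu(g)\le\mu(f)$ for every invariant Radon measure $\mu$ on $U_g$. Then $g$ is countably equidecomposable, via b.l.s.c.\ functions, with a function $\le f$.
\end{itemize}
\end{Thm}

\subsection{Proofs}

Both theorems rest on the following lemma. We deduce them from it and then prove the lemma.

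\begin{Lem}\label{Lem:cover}
Let $G$ act by homeomorphisms on a locally compact space $U$. Let $f:U\to[0,\infty]$ be l.s.c.\ and positive somewhere on each orbit. Let $h\in\Cp(U)$ satisfy $\mu(h)\le\mu(f)$ for every invariant Radon measure $\mu$ on $U$. Then for each $t>1$ there is $k\in\Cp(U)$ with $h\sim k\le tf$.
\end{Lem}

\begin{Prf}[Proof of Thm.\ \ref{Thm:USC}]
The u.s.c.\ function $f/F$ attains its maximum, so $f<\theta F$ for some $0<\theta<1$. For an invariant p.m.\ $\mu$ we then have $\mu(g)<\theta\mu(F)$. By (\ref{eq:lsc}), applied to a constant minus $g$, some continuous $h>g$ satisfies $\mu(h)<\theta\mu(F)$. This inequality is an open condition on $\mu$, and the invariant p.m.'s form a weak$^*$-compact set. Hence the minimum of finitely many such $h$ is a continuous $h>g$ that satisfies it for all $\mu$. (If there is no invariant p.m., take any constant $h>g$.)

The lemma, for $\theta F$ and $t=1/\theta$, gives $h\sim k\le F$. Therefore
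$$F=k+(F-k)\ \sim\ h+(F-k)=:F'>g.$$

For the last assertion write $F=\sum k_i$ and $F'=\sum x_ik_i$. The u.s.c.\ functions $g_i=(g/F')\,x_ik_i$ have sum $g$, and $\sum x_i^{-1}g_i\le\max(g/F')\,F<F$.
\end{Prf}

\begin{Prf}[Proof of Thm.\ \ref{Thm:LSC}]
We work on the open invariant set $U=U_g$, extending its test-functions by $0$. Choose $g_n\uparrow g$ in $\Cp(U)$ and, in case (i), also $f_n\uparrow f$. We construct test-functions $u_n\sim v_n$, $n\ge1$, whose partial sums $S_n$ and $T_n$ (with $S_0=T_0=0$) leave remainders $g-S_n$ and $f-T_n$ that are nonnegative, and positive wherever $g$, resp.\ $f$, is.

Suppose $n-1$ steps have been made. The remainders $g'=g-S_{n-1}$ and $f'=f-T_{n-1}$ are l.s.c.\ and positive somewhere on each orbit in $U$. Since $\mu(S_{n-1})=\mu(T_{n-1})<\infty$, the assumed relation between $\mu(g)$ and $\mu(f)$ holds also between $\mu(g')$ and $\mu(f')$.

For odd $n$, let $h=(g_n-S_{n-1})^+\le g'$. The lemma gives $h\sim k\le2f'$. Put
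$$u_n=h/4,\qquad v_n=k/4.$$
At most half of either remainder is used, so the construction can go on. For even $n$, do the same with the roles of $f$ and $g$ exchanged in case (i), and put $u_n=v_n=0$ in case (ii).

Now $S=\sum u_n\le g$ and $\sum v_n\le f$. At a point where $S$ is finite, $(g_n-S_{n-1})^+=4u_n\to0$ along odd $n$, so $g\le S$ there. Thus $S=g$ everywhere. In case (i) the even steps likewise give $\sum v_n=f$.

Finally, write $u_n=\sum_xxk_{n,x}$ and $v_n=\sum_xk_{n,x}$ as finite sums, and put $k_x=\sum_nk_{n,x}$. These functions are b.l.s.c.\ by \S\ref{SS:split}, and only countably many are nonzero. We have $g=\sum xk_x$ and $\sum k_x\le f$, with equality in case (i). If in that case $f$ is finite and continuous, then $k_x=f-\sum_{y\ne x}k_y$ is also u.s.c., and Dini's theorem gives the uniform convergence.
\end{Prf}

\begin{Prf}[Proof of Lemma \ref{Lem:cover}]
For $u\in\Cc(U)$ define the {\bf covering number}
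$$p(u)=\inf\{t>0:\ u\le v\sim k\le tf\ \text{ for some }v,k\in\Cp\}.$$
It is finite. Indeed, the open sets $\{xk>0\}$, where $x\in G$, $k\in\Cp$ and $k\le f$, cover $U$. So $u\le c\sum_{i=1}^nx_ik_i$ for some $c>0$ and some $k_i\le f$, whence $p(u)\le cn$. Clearly $p$ is sublinear and vanishes on nonpositive functions. By the Hahn--Banach theorem there is a linear functional $\alpha\le p$ on $\Cc(U)$ with $\alpha(h)=p(h)$. It is positive, since $\alpha(-k)\le p(-k)=0$ for $k\ge0$.

For $k\in\Cp$ put
$$\mu(k)=\sup\{\alpha(v):v\sim k\}\ \ge\ \alpha(k)\ \ge\ 0.$$
Then $\mu$ is invariant, positively homogeneous and superadditive. By (\ref{eq:split}) it is also subadditive, hence additive and monotone. Since $\alpha\le p$,
\begin{equation}\label{eq:bound}
k\le tf\quad\Longrightarrow\quad\mu(k)\le t.
\end{equation}
Every $u\in\Cp$ satisfies $u\le v\sim k\le tf$ for suitable $v,k,t$, and then $\mu(u)\le\mu(v)=\mu(k)\le t$. So $\mu$ is finite, and is an invariant Radon measure. By (\ref{eq:lsc}) and (\ref{eq:bound}) we have $\mu(f)\le1$. Consequently
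$$p(h)=\alpha(h)\le\mu(h)\le\mu(f)\le1.$$

Given $t>1$, there are therefore $v,k\in\Cp$ with $h\le v\sim k\le tf$. Applying (\ref{eq:split}) to $k\sim h+(v-h)$ gives $h\sim k'\le k\le tf$.
\end{Prf}

\begin{thebibliography}{WWW-W}

\bibitem[BLPS]{BLPS}
Benjamini~I., Lyons~R., Peres~Y., Schramm~O., {\em Group-invariant percolation on graphs}, Geom.\ Funct.\ Anal.\ {\bf 9}, 29--66 (1999).

\bibitem[BS]{BS}
Benjamini~I., Schramm~O., {\em Percolation in the hyperbolic plane}, J.\ Amer.\ Math.\ Soc.\ {\bf 14}, 487--507 (2001).

\bibitem[Bo]{Bo}
Bourbaki~N., {\em Int\'egration}. Ch.\ 7 et 8, Hermann, Paris, 1963.

\bibitem[Ch]{Ch}
Chen~R., {\em Decompositions and measures on countable Borel equivalence relations}, arXiv:1801.02767 (2018).

\bibitem[CP]{CP}
Cuntz~J., Pedersen~G.~K., {\em Equivalence and traces on $C^*$-algebras}, J.\ Funct.\ Anal.\ {\bf 33}, 135--164 (1979).

\bibitem[Fo-H]{FoH}
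Folland~G.~B., {\em A Course in Abstract Harmonic Analysis}. CRC Press, 1995.

\bibitem[Fo-R]{FoR}
Folland~G.~B., {\em Real Analysis}. 2nd ed., John Wiley \& Sons, 1999.

\bibitem[GL]{GL}
Gentner~D., Last~G., {\em Palm pairs and the general mass-transport principle}, arXiv:0902.0068 (2009).

\bibitem[H\"a]{Ha}
H\"aggstr\"om~O., {\em Infinite clusters in dependent automorphism invariant percolation on trees}, Ann.\ Probab.\ {\bf 25}, 1423--1436 (1997).

\bibitem[LT]{LT}
Last~G., Thorisson~H., {\em Invariant transports of stationary random measures and mass-stationarity}, Ann.\ Probab.\ {\bf 37}, 790--813 (2009).

\bibitem[Le]{Le}
Levy~E., {\em Kac's formula, vertices of chains and equidecomposability of functions and enhanced functions}, Ph.D.\ thesis, Technion, 1999; arXiv:math/0602277 (2006).

\bibitem[Ne]{Ne}
Neveu~J., {\em Processus Ponctuels}. In: Lecture Notes in Math., No.\ 598, Springer-Verlag, 1977.

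\bibitem[Ro]{Ro}
Robert~L., {\em On the comparison of positive elements of a $C^*$-algebra by lower semicontinuous traces}, arXiv:0806.1570 (2008).

\bibitem[R\o]{Rr}
R\o rdam~M., {\em The stable and the real rank of $\mathcal Z$-absorbing $C^*$-algebras}, Internat.\ J.\ Math.\ {\bf 15}, 1065--1084 (2004).

\end{thebibliography}
\end{document}
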